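# A short proof that most edge-orderings of $K_n$ have an increasing Hamiltonian path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinsson proved that a uniformly random edge-ordering of $K_n$ contains an increasing Hamiltonian path with high probability. His proof rests on asymptotically exact third-moment computations. We give a short, self-contained proof that uses only the Cauchy–Schwarz inequality and crude upper bounds of second-moment type. It also shows that the failure probability is at most $n^{-1/4+o(1)}$. In a separate final section we prove Martinsson's conjecture that the number of such paths is asymptotically log-normal.

## 1. Introduction

Order the edges of $K_n$ uniformly at random, and let $X$ be the number of directed Hamiltonian paths whose edges appear in increasing order. Then $\mathbb EX=n!/(n-1)!=n$.

**Previous results.** Lavrov and Loh [5] proved that $\mathbb EX^2=(e+o(1))n^2$. They deduced that $\mathbb P(X>0)\ge 1/e-o(1)$ and conjectured that $\mathbb P(X>0)\to1$.

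Martinsson [6] proved this conjecture, and his is the only proof I know of. He shows that the size-biased version of $X$ is close to $eX$. This requires the exact asymptotics of $\mathbb EX^3$ and of two restricted third moments, which he obtains by classifying the ways three Hamiltonian paths can overlap. He also shows that every subsequential limit of $X/n$ has the moments of a log-normal law and agrees with that law up to a log-periodic reweighting. He conjectures that $X/n$ converges to the log-normal law itself.

**What is new.** The main contribution is a short proof of Martinsson's theorem, with an explicit rate.

**Theorem 1.** *We have $\mathbb P(X=0)\le n^{-1/4+o(1)}$. In particular, a uniformly random edge-ordering of $K_n$ contains an increasing Hamiltonian path with high probability.*

The whole proof is in Sections 2 and 3. It uses no third moment, no sieve, no exact asymptotic constant, and no result from [5] or [6].

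The idea is as follows. Take an ordering with no increasing Hamiltonian path, and plant one by relabelling its edges. By size-biasing, this typically creates order $n$ increasing paths. Most of them use only a few relabelled edges. Relabelling just those few edges therefore gives an ordering in which increasing paths exist, but all of them meet one small set of edges. This is unlikely, because two typical increasing paths share only a tiny fraction of their edges.

Planting was also Martinsson's starting point. Our first step is a form of the "planting trick" of Achlioptas and Coja-Oghlan [1]; see also Mossel, Niles-Weed, Sun and Zadik [7]. The new step is the use of blocking sets, which replaces the third moment.

Section 4 is not needed for Theorem 1. It proves Martinsson's conjecture, which contains his results on subsequential limits.

**Theorem 2.** *The ratio $X/n$ converges in distribution to $e^{Z-1/2}$, where $Z$ is standard normal.*

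## 2. Proof of Theorem 1

Generate the ordering by giving the edges independent uniform labels in $[0,1]$. Write $\omega$ for the labelling and $\omega_J$ for its restriction to an edge set $J$.

The letters $P,Q$ range over the $n!$ directed Hamiltonian paths. In expressions such as $P\cap Q$ or $J\subseteq P$, a path stands for its set of undirected edges. Let $I_P$ be the indicator that $P$ is increasing, so that $X=\sum_P I_P$. Define
$$
\rho_J=\frac1n\sum_{Q\supseteq J}\mathbb E[I_Q\mid\omega_J],
\qquad
a_k=\sum_{|J|=k}\mathbb E\rho_J^2 .
$$

Say that $J$ *blocks* $\omega$ if every increasing Hamiltonian path of $\omega$ contains an edge of $J$. Let $\beta_J$ be the indicator of this event.

**Lemma 3.**
$$
\mathbb P(X=0)^2\le\frac1n\,\mathbb E\sum_P I_P\sum_{J\subseteq P}\rho_J\beta_J. \tag{1}
$$

*Proof.* Let $\xi$ be an independent copy of $\omega$. Let $\omega^J$ agree with $\xi$ on $J$ and with $\omega$ elsewhere. For each fixed $J$, the labelling $\omega^J$ has the same law as $\omega$.

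For functions $\varphi$ of $(Q,\omega,\xi)$, put
$$
\langle\varphi\rangle=\frac1n\sum_Q\mathbb E[I_Q(\xi)\,\varphi].
$$
Since $\mathbb EX=n$, this is the expectation under a probability measure. Under that measure $Y=X(\omega^Q)$ is at least $1$, because $I_Q(\omega^Q)=I_Q(\xi)$. With the convention $0/0=0$,
$$
\langle 1/Y\rangle=\frac1n\,\mathbb E\sum_Q\frac{I_Q}{X}\le\frac1n .
$$
Let $B$ be the event $X(\omega)=0$. By independence, $\langle\mathbf 1_B\rangle=\mathbb P(B)$. Cauchy–Schwarz now gives
$$
\mathbb P(B)^2\le\langle1/Y\rangle\langle Y\mathbf 1_B\rangle
\le\frac1{n^2}\sum_{P,Q}\mathbb E\big[I_Q(\xi)\,I_P(\omega^Q)\,\mathbf 1_B\big].
$$

Fix $P,Q$ and put $J=P\cap Q$. Then $I_P(\omega^Q)=I_P(\omega^J)$. On $B$, the set $J$ blocks $\omega^J$, since a path avoiding $J$ has the same labels in $\omega^J$ as in $\omega$. So the $(P,Q)$ term is at most
$$
\mathbb E\big[I_Q(\xi)\,I_P(\omega^J)\,\beta_J(\omega^J)\big]
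=\mathbb E\big[\mathbb E[I_Q\mid\omega_J]\,I_P\,\beta_J\big],
$$
where we integrated out the labels of $\xi$ outside $J$. For fixed $P$ and $J$, enlarge the sum over $Q$ with $P\cap Q=J$ to all $Q\supseteq J$. This gives (1). ∎

We need two estimates. Both are proved by direct counting in Section 3.

**Lemma 4.** *Let $1\le M\le n/4$ and $D=2M^2e^{4\sqrt M}$.*

*(a) For every $P$ and every edge $f\in P$, almost surely*
$$
\sum_{J:\ f\in J\subseteq P,\ |J|\le M}\rho_J\le \frac Dn .
$$

*(b) With absolute implied constants,*
$$
\sum_k k\,a_k=O(1)\qquad\text{and}\qquad\sum_{k>M}a_k=O\big((80/81)^M+1/n\big).
$$

*Proof of Theorem 1.* Split the right side of (1) according to the size of $J$.

*Sets with $|J|>M$.* Use $\beta_J\le1$ and condition on $\omega_J$. These sets contribute at most $\sum_{k>M}a_k$.

*Sets with $|J|\le M$.* Let
$$
R=\sum_{P,Q}I_PI_Q\,|P\cap Q|\le nX^2 .
$$
The indicators $I_P$ and $I_Q$ are independent given $\omega_{P\cap Q}$. Hence
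$$
\mathbb ER\le\sum_J|J|\sum_{P,Q\supseteq J}\mathbb E\big[\mathbb E[I_P\mid\omega_J]\,\mathbb E[I_Q\mid\omega_J]\big]=n^2\sum_k k\,a_k=O(n^2).
$$

If $Q$ is increasing, then every blocking set $J\subseteq P$ contains an edge of $P\cap Q$. So Lemma 4(a) gives
$$
\sum_{J\subseteq P,\ |J|\le M}\rho_J\beta_J\le\frac Dn\,|P\cap Q| .
$$
Average this over the $X$ increasing paths $Q$, and sum over the increasing paths $P$:
$$
\sum_PI_P\sum_{J\subseteq P,\ |J|\le M}\rho_J\beta_J\le\frac{DR}{nX}\le D\sqrt{R/n}.
$$
When $X=0$, both outer expressions vanish. By Jensen's inequality, the small sets contribute at most $(D/n)\sqrt{\mathbb ER/n}=O(D/\sqrt n)$ to (1).

Altogether,
$$
\mathbb P(X=0)^2=O\big((80/81)^M+D/\sqrt n\big).
$$
Take $M=\lceil81\ln n\rceil$. Then $(80/81)^M\le1/n$ and $D=n^{o(1)}$. ∎

## 3. Proof of Lemma 4

Put $m=n-1$. Let $J$ be a set of $k\ge1$ edges contained in some Hamiltonian path, since otherwise $\rho_J=0$. Put $j=m-k$. The set $J$ is a union of $r$ vertex-disjoint paths, which we call *runs*. They leave $n-k-r=j+1-r$ vertices uncovered, so $r\le j+1$.

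We have $\rho_J=0$ unless the order of the labels on $J$ is *admissible*: it lists the runs one after another, each from one end to the other. In that case the runs span $r$ disjoint intervals of labels. Let $u_0,\dots,u_r$ be the lengths of the complementary intervals of $[0,1]$, and let $u$ be their sum.

A path $Q\supseteq J$ that can be increasing given $\omega_J$ is determined by:

- the directions of the runs, in at most $2^r$ ways;
- the order of the uncovered vertices, in $(j+1-r)!$ ways;
- the numbers $j_0,\dots,j_r$ of its other edges before, between and after the runs, which sum to $j$.

Its conditional probability of being increasing is $\prod_i u_i^{j_i}/j_i!$. The multinomial theorem therefore gives
$$
\rho_J\le\frac{2^r\,(j+1-r)!}{n\;j!}\,u^j. \tag{2}
$$

**Part (a).** For $k\le n/4$, the ratio $j!/(j+1-r)!$ is a product of $r-1$ factors, each at least $n/2$. So (2) gives $\rho_J\le(2/n)(4/n)^{r-1}$.

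A set $J\subseteq P$ that contains $f$ and has $k$ edges and $r$ runs is determined by its sequence of run lengths along $P$, the rank of $f$ in $J$ along $P$, and the set of first edges of the other $r-1$ runs. There are thus at most $\binom{k-1}{r-1}k\binom n{r-1}$ such sets. Writing $i=r-1$, the sum in (a) is at most
$$
\frac2n\sum_{k\le M}k\sum_{i\ge0}\frac{(4k)^i}{i!^2}
\le\frac{2M^2}n\Big(\sum_{i\ge0}\frac{(2\sqrt M)^i}{i!}\Big)^2=\frac Dn .
$$

**Part (b).** To specify $J$ together with an admissible order, choose the run lengths and then list the $k+r$ covered vertices. This gives at most $\binom{k-1}{r-1}\,n!/(j+1-r)!$ possibilities.

Each order of $J$ has probability $1/k!$. Given the order, $u$ is a sum of $r+1$ specified spacings among the $k+1$ spacings of $k$ uniform points. The spacings are exchangeable, so $u$ has law $\mathrm{Beta}(r+1,k-r)$, or equals $1$ if $r=k$. In both cases the mean of $u^{2j}$ is
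$$
\frac{k!\,(2j+r)!}{r!\,(2j+k)!}.
$$
Since $2j+k=m+j$, inequality (2) yields
$$
\begin{aligned}
a_k&\le\sum_{r=1}^{j+1}\binom{k-1}{r-1}\frac{4^r\,m!\,(j+1-r)!\,(2j+r)!}{n\;j!^2\;r!\,(m+j)!}\\
&=\frac{j+1}n\,\frac{\binom{2j}j}{\binom{m+j}j}\sum_{r=1}^{j+1}\binom{k-1}{r-1}\frac{4^r}{r!}\,\frac{\binom{2j+r}r}{\binom{j+1}r}.
\end{aligned}
$$
The last fraction is at most $(3e)^r\le9^r$, by $2j+r\le3(j+1)$ and the standard bounds $(N/r)^r\le\binom Nr\le(eN/r)^r$. Hence
$$
a_k\le\frac{j+1}n\,\frac{\binom{2j}j}{\binom{m+j}j}\sum_{r=1}^{j+1}\binom{k-1}{r-1}\frac{36^r}{r!}. \tag{3}
$$

*Case $j\ge m/8$.* Here
$$
\frac{\binom{2j}j}{\binom{m+j}j}=\prod_{i=1}^k\frac{j+i}{2j+i}\le\Big(\frac m{m+j}\Big)^k\le\Big(\frac89\Big)^k .
$$
The binomial theorem gives $\binom{k-1}{r-1}\le9^r(10/9)^k$. So (3) gives $a_k=O\big((80/81)^k\big)$.

*Case $j<m/8$.* For $1\le i\le j$ we have $\binom{m+j}{i-1}\big/\binom{m+j}i\le j/m<1/8$. Therefore
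$$
\binom{k-1}{r-1}\le\binom{m+j}{r-1}\le8^{\,r-1-j}\binom{m+j}j .
$$
Since $\binom{2j}j\le4^j$, (3) gives $a_k=O\big((j+1)2^{-j}/n\big)$. The terms $a_k$ in this case thus sum to $O(1/n)$.

Both claims in (b) follow, since $k\le n$. This completes the proofs of Lemma 4 and Theorem 1. ∎

## 4. A complement: the limit law

This section is independent of Lemmas 3 and 4. It uses the theorem of Lavrov and Loh [5] that
$$
\mathbb EX^2=(e+o(1))\,n^2. \tag{4}
$$
The method is a Gaussian form of the small subgraph conditioning of Robinson and Wormald [8] and Janson [3]. Lavrov and Loh suggested trying that method here, and Chin [2] used a Gaussian form of it for Hamilton cycles in random hypergraphs. The task is to find a statistic that explains the variance of $X$. Ours counts short increasing paths whose labels are close together.

Fix $\ell\ge2$; implied constants may depend on $\ell$. Put $\delta=n^{-1/2}$ and $h(x)=e^{-nx}\mathbf 1\{0<x<\delta\}$. Then $0\le h\le1$ and $\int h=(1-e^{-\sqrt n})/n$.

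A *short path* is a directed path $\sigma$ with $\ell$ edges. If its successive labels are $t_1,\dots,t_\ell$, let $w_\sigma=\prod_{i=1}^{\ell-1}h(t_{i+1}-t_i)$. Define
$$
S=\frac1n\sum_\sigma(w_\sigma-\mathbb Ew_\sigma),\qquad
\mu=\sum_{k=2}^\ell(\ell-k+1)2^{1-k},\qquad
v=\sum_{k=2}^\ell(\ell-k+1)^22^{1-k}.
$$

**Proposition 5.** *As $n\to\infty$, $S$ converges in distribution to $N(0,v)$. Conditioned on $I_P=1$ for a fixed $P$, it converges in distribution to $N(\mu,v)$.*

*Proof of Theorem 2.* The sequence $X/n$ is tight. Consider a subsequence along which it converges in distribution, and fix $\ell$. Along a further subsequence, $(X/n,\,S/\sqrt v)$ converges to a pair $(W,Z)$ with $Z$ standard normal. By (4), $X/n$ is uniformly integrable and $\mathbb EW^2\le e$.

For bounded continuous $\varphi$, symmetry gives
$$
\mathbb E\big[(X/n)\,\varphi(S/\sqrt v)\big]=\mathbb E\big[\varphi(S/\sqrt v)\mid I_P=1\big].
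$$
Put $\tau=\mu/\sqrt v$. Taking limits and using Proposition 5,
$$
\mathbb E[W\varphi(Z)]=\mathbb E\varphi(Z+\tau)=\mathbb E\big[e^{\tau Z-\tau^2/2}\varphi(Z)\big].
$$
Thus $\mathbb E[W\mid Z]=e^{\tau Z-\tau^2/2}$, and so
$$
\mathbb E\big(W-e^{\tau Z-\tau^2/2}\big)^2=\mathbb EW^2-e^{\tau^2}\le e-e^{\tau^2}.
$$
As $\ell\to\infty$ we have $\mu/\ell\to1$ and $v/\ell^2\to1$, so $\tau\to1$. The law of $W$ does not depend on $\ell$, so it is the law of $e^{Z-1/2}$. ∎

*Proof of Proposition 5.* Two paths *meet* if they share an edge.

**Step 1: a growth bound.** Let $F$ be an edge set of bounded maximum degree, and let $f$ be any edge. Uniformly in the labels on $F$,
$$
\sum_{\sigma\ni f}\mathbb E[w_\sigma\mid\omega_F]=O(1). \tag{5}
$$
To see this, condition also on the label of $f$. Choose the position and direction of $f$ in $\sigma$, and grow $\sigma$ outwards one edge at a time. Each step adds one factor $h$. A step inside $F$ has $O(1)$ choices, and its factor is at most $1$. A step outside $F$ has at most $n$ choices, and its factor integrates to at most $1/n$ over the new label.

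**Step 2: conditioning on an increasing path.** Let $T$ be a directed path with $q\ge\ell$ edges and successive labels $t_1<\dots<t_q$. Let $b$ count the labels $t_i$ within $\ell\delta$ of $0$ or $1$. Let $c$ count the pairs $(i,i')$ with $|t_i-t_{i'}|\le\ell\delta$. Put $H_{i,k}=\prod_{s=i}^{i+k-2}h(t_{s+1}-t_s)$. We claim that, uniformly as $n\to\infty$,
$$
n\,\mathbb E[S\mid\omega_T]=\sum_{k=2}^\ell(\ell-k+1)\sum_{i=1}^{q-k+1}H_{i,k}+O(b+c/n)+o(q). \tag{6}
$$
The left side is the sum of $\mathbb E[w_\sigma\mid\omega_T]-\mathbb Ew_\sigma$ over the short paths $\sigma$ that meet $T$.

First suppose that the shared edges are consecutive in $\sigma$. They are then the edges numbered $i,\dots,i+k-1$ in $T$, for some $i$ and $k$. This segment has $\ell-k+1$ possible positions in $\sigma$. If $k=1$ it has two possible directions. If $k\ge2$, only the direction of $T$ can give nonzero weight.

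Each remaining edge of $\sigma$ has $n-O(1)$ choices. Its factor integrates to at most $1/n$, and to $(1-o(1))/n$ unless the segment has a label counted by $b$. The total of $\mathbb E[w_\sigma\mid\omega_T]$ over these $\sigma$ is therefore $2\ell q$ (from $k=1$) plus the double sum in (6), with error $O(b)+o(q)$.

If the shared edges are not consecutive, then $\sigma$ contains edges $f,g\in T$ joined by a nonempty stretch of edges outside $T$. At most $c$ pairs $(f,g)$ allow $w_\sigma\ne0$. Grow $\sigma$ from $f$ as in Step 1. The last edge of the stretch must end at a vertex of $g$, so it has at most two choices instead of $n$. These $\sigma$ therefore contribute $O(c/n)$.

Finally, $\mathbb Ew_\sigma=(1+o(1))n^{1-\ell}$. There are $(2\ell+o(1))qn^{\ell-1}$ short paths sharing exactly one edge with $T$, and $O(qn^{\ell-2})$ sharing more. So the subtracted means total $2\ell q+o(q)$. This proves (6).

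**Step 3: the unconditioned limit.** Summing over short paths $T$, we have
$$
\operatorname{Var}S=\frac1{n^2}\sum_T\mathbb E\big[w_T\cdot n\,\mathbb E[S\mid\omega_T]\big],
\qquad \sum_T\mathbb Ew_T=(1+o(1))n^2 .
$$
Weight the law of the labels of $T$ by $w_T/\mathbb Ew_T$. Then $t_1$ is asymptotically uniform, and the gaps $n(t_{s+1}-t_s)$ converge to independent standard exponentials. So the weighted mean of $b$ tends to $0$, and that of $H_{i,k}$ tends to $2^{1-k}$. Now (6), with $q=\ell$ and $c\le\ell^2$, gives $\operatorname{Var}S\to v$.

For normality we use the standard cumulant argument (see [4, §6.1]). Fix $p\ge3$. The $p$th cumulant of $nS$ is the sum of the joint cumulants of $(w_{\sigma_1},\dots,w_{\sigma_p})$ over all $p$-tuples of short paths. A joint cumulant vanishes unless the tuple can be reordered so that each path after the first meets an earlier one. At the cost of a factor $p!$, we may assume this order.

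Each joint cumulant is a fixed linear combination of products
$$
\prod_{A\in\pi}\mathbb E\prod_{i\in A}w_{\sigma_i},
$$
where $\pi$ runs over the partitions of $\{1,\dots,p\}$. Sum one such product over $\sigma_p$. By (5) with $F=\sigma_1\cup\dots\cup\sigma_{p-1}$, this removes the factor $w_{\sigma_p}$ at a cost of $O(1)$. Repeat until only $\sum_{\sigma_1}\mathbb Ew_{\sigma_1}=O(n^2)$ remains. The $p$th cumulant of $S$ is thus $O_p(n^{2-p})$, which tends to $0$. By the method of moments, $S$ converges to $N(0,v)$.

**Step 4: the conditioned limit.** Obtain $\omega'$ from $\omega$ by replacing the labels along $P$ with an independent sorted uniform sample $t=(t_1<\dots<t_m)$. Then $\omega'$ has the law of $\omega$ given $I_P=1$.

Let $U$ be the sum of $w_\sigma$ over the short paths meeting $P$. Applying (5) first with $F=P\cup\sigma$ and then with $F=P$ gives
$$
\sum_{\sigma\text{ meets }P}\ \sum_{\sigma'\text{ meets }\sigma}\mathbb E[w_\sigma w_{\sigma'}\mid\omega_P]=O(n),
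$$
uniformly in $\omega_P$. Edge-disjoint short paths have independent weights, with or without conditioning on $\omega_P$. Hence both $\operatorname{Var}U$ and $\operatorname{Var}(U\mid\omega_P)$ are $O(n)$. By Chebyshev's inequality,
$$
S(\omega')-S(\omega)=\frac{U(\omega')-U(\omega)}n=\mathbb E[S\mid\omega_P=t]+o(1)
$$
in probability.

Now apply (6) with $T=P$. Here $\mathbb Eb=O(n^{1/2})$ and $\mathbb Ec=O(n^{3/2})$, so the error terms are $o(n)$ in probability. The spacings of $t$ can be written as $\eta_s/(\eta_0+\dots+\eta_m)$, with independent standard exponentials $\eta_s$. With high probability the denominator is $(1+o(1))n$ and all spacings are less than $\delta$. In that case, uniformly in $i$,
$$
H_{i,k}=e^{-(\eta_i+\dots+\eta_{i+k-2})}+o(1).
$$
These exponential terms are bounded, have mean $2^{1-k}$, and are independent when their indices $i$ differ by at least $k$. So $n^{-1}\sum_iH_{i,k}\to2^{1-k}$ in probability.

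It follows that $S(\omega')-S(\omega)\to\mu$ in probability. By Step 3, $S(\omega')$ converges to $N(\mu,v)$. ∎
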